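\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate,url}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\co}{\,{:}\,}
\newcommand{\defeq}{=_{\mathrm{def}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\apd}{\mathsf{apd}}
\newcommand{\iscontr}{\mathsf{iscontr}}
\newcommand{\isequiv}{\mathsf{isequiv}}
\newcommand{\hfiber}{\mathsf{hfiber}}
\newcommand{\isind}{\mathsf{isind}}
\newcommand{\ishinit}{\mathsf{ishinit}}
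\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\FibAlg}{\mathsf{FibAlg}}
\newcommand{\AlgSec}{\mathsf{AlgSec}}
\newcommand{\Sec}{\mathsf{Sec}}
\newcommand{\Tri}{\mathsf{Tri}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\bd}{\partial}
\newcommand{\we}{\trianglelefteq}

\begin{document}

\title[Homotopy-initial algebras for higher signatures]{Homotopy-initial algebras for higher inductive-inductive signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Awodey, Gambino and Sojakova proved that an algebra for a polynomial functor satisfies the induction principle if and only if it is homotopy-initial. We prove this for higher inductive-inductive signatures of any dimension, whose constructors may take arguments in sums, pushouts and truncations of the types being defined. The only extensionality principle used is function extensionality. We also weaken the universal property: a weakly initial algebra is inductive as soon as its endomorphisms are equivalences. Given natural numbers, every weakly initial algebra for a small signature has an inductive retract, and in an impredicative universe every signature has an inductive algebra.
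\end{abstract}

\maketitle

\section*{Introduction}

An inductive type can be specified by an elimination rule or by a universal property. Awodey, Gambino and Sojakova showed that for W-types the two specifications agree in intensional type theory \cite[Theorem~5.10]{AGS}. They call an algebra $C$ \emph{inductive} if each fibered algebra over it has a section, and \emph{homotopy-initial} if the type of morphisms from $C$ to any algebra is contractible. They prove these conditions equivalent in a type theory $\HH$ that has function extensionality, but neither univalence nor uniqueness of identity proofs.

To see what is involved in going further, consider the specification
\[
X \co \U, \quad x \co X, \quad p, q \co \Id(x,x), \quad r \co \Id(q \cdot p, p \cdot q)
\]
of the torus. To derive induction from initiality, one forms the total algebra of a fibered algebra and composes morphisms. For the converse, one forms a fibered algebra of paths. Each construction has to be carried out for $r$, and this requires knowing how the corresponding construction for $p$ and $q$ interacts with composition of paths. Every further constructor can refer to all the previous ones, so the path algebra required appears to grow without bound.

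Our aim is to prove the equivalence for all such specifications at once. Our signatures (Definition~\ref{def:sig}) allow several sorts indexed over one another, infinitary constructors, path constructors of any dimension with arbitrary definable endpoints, and arguments in which the sorts occur inside sums, pushouts and truncations. Theorem~\ref{thm:main} states that, for each signature, the following conditions on an algebra $C$ are equivalent in $\HH$ (with pushouts and truncations added if the signature mentions them):
\begin{enumerate}[(i)]
\item $C$ is inductive;
\item $C$ is homotopy-initial;
\item $C$ is \emph{weakly initial}, i.e.\ it has a morphism to every algebra, and each endomorphism of $C$ is an equivalence.
\end{enumerate}
Condition (iii) strengthens the result of \cite{AGS} even for W-types, since it shows that the coherence rule used there can be omitted. One can also omit uniqueness altogether, at the price of changing the algebra. Theorem~\ref{thm:exist} shows that, given natural numbers, any weakly initial algebra for a small signature has an inductive retract. In an impredicative universe, the same proof gives an inductive algebra for every signature. Finally, we show that function extensionality and our two restrictions on constructors cannot be dropped. Equations between sorts can be admitted under univalence, but make the theorem unprovable in $\HH$.

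Sojakova proved the equivalence of (i) and (ii) for W-suspensions \cite{Soj}. For quotient inductive-inductive types it is known when the sorts are sets \cite{ACDKN,KKA,KoK}, and Veltri and van der Weide treat a class of $1$-truncated higher inductive types \cite{VW}. Kaposi and Kov\'acs \cite{KK} introduced higher inductive-inductive signatures and formulated both conditions for them, leaving their categorical semantics open. Uemura \cite{Uem} studies finitary higher inductive types, defined by initiality, in $(\infty,1)$-categories.

The closest earlier work is that of Capriotti and Sattler \cite{CS,Sat}. They obtain the equivalence of (i) and (ii) for signatures in the style of \cite{KK} by constructing a complete Segal type of algebras with finite limits, in two-level type theory with univalence. Theorem~\ref{thm:main} needs neither a second level nor univalence. It also covers arguments that do not preserve limits, which the signatures of \cite{KK} exclude, and it adds condition (iii).

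The idea of regarding algebras, morphisms, fibered algebras and sections as Reedy fibrant diagrams appears in \cite{Sat}. The diagram models themselves are due to Shulman \cite{ShInv} and to Kapulkin and Lumsdaine \cite{KL}, and they extend the parametricity translation of \cite{BJP}. Our proof rests on two lemmas for extending such diagrams. They are proved by induction on the list of constructors, without inspecting the terms that occur in it, and we apply them to finitely many shapes that do not depend on the signature. For Theorem~\ref{thm:exist} we follow a strategy proposed by Shulman \cite{ShImp} for removing the truncation hypotheses from the impredicative encodings of Awodey, Frey and Speight \cite{AFS}. It combines Freyd's construction of an initial object with the splitting of an idempotent. Our contribution there is to carry it out for arbitrary signatures.

\smallskip
\noindent\emph{Organization of the paper.} Section~\ref{sec:diag} describes the type theories and the diagram translation. Section~\ref{sec:sig} defines signatures and their algebras. Section~\ref{sec:ext} proves the extension lemmas, from which Section~\ref{sec:main} derives the main theorem. Section~\ref{sec:weak} concerns weakly initial algebras, and Section~\ref{sec:scope} examines the hypotheses.

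\section{Diagrams in type theory}\label{sec:diag}

\subsection*{The background theory}
The theory $\HH$ of \cite{AGS} has $\Sigma$-types, $\Pi$-types, intensional identity types, a universe $\U$ of \emph{small} types closed under these, the judgemental $\eta$-rule for $\Pi$-types, and function extensionality. We work in $\HH$ or any extension of it. We write $a \cong b$ when we have a path from $a$ to $b$, $q \cdot p$ for the path $p$ followed by $q$, $f(p)$ for the action of a function on a path, and $\sim$ for homotopy. A telescope is read as an iterated $\Sigma$-type, and the empty telescope as a contractible type.

We use the following facts from \cite{HoTT} without comment. Singletons $(\Sigma y \co A)\Id(a,y)$ are contractible. Products distribute over sums. Precomposition with an equivalence is an equivalence of $\Pi$-types. A map of $\Sigma$-types lying over an equivalence is an equivalence if and only if it is one on each fiber.

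\subsection*{The language of signatures}
Signatures will be written in a type theory $\LL$ whose judgements have two contexts $\Theta;\Gamma$, as in \cite{KK}. Here $\Theta$ is a context of the background theory, and background types and terms in context $\Theta$ are called \emph{external}. In $\Gamma$ we have all the rules of $\HH$. In addition, if $K$ is an external type and $A(k)$ is a type in context $\Theta, k \co K;\Gamma$, there is an \emph{external product} $\prod_{k:K}A(k)$. It has abstraction, application to external terms, and the $\beta$- and $\eta$-rules, and it is small if $K$ and $A(k)$ are. For both kinds of product, we state function extensionality in its equivalent form that a product of contractible types is contractible.

We also include \emph{external sums} $\coprod_{k:K}A(k)$ and, if the background theory has them, pushouts and $n$-truncations. Each such type $F$ has the usual constructors and is small if its ingredients are. Its elimination rule, with propositional computation, is stated as follows: for each family $P$ over $F$ (of $n$-types, if $F$ is an $n$-truncation), restriction along the constructors is an equivalence from $(\Pi z \co F)P(z)$ to the type of dependent cocones. From now on we suppress $\Theta$.

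\subsection*{Shapes and components}
A \emph{shape} is a finite poset, whose elements we call \emph{cells}, with a listing of the cells compatible with the order. A \emph{sieve} is a downward closed subset, with the induced listing. For a cell $i$ we have the sieve $\bd i = \{j \mid j<i\}$ and the \emph{principal} sieve $\dn i = \{j \mid j \le i\}$.

We translate $\LL$ into the background theory. For each cell $i$, a variable $x$ gives a variable $x_i$, and a type $A$ and a term $a \co A$ in context $\Gamma$ have \emph{components}
\[
\Gamma_{\dn i},\ x_{\bd i} \co A_{\bd i} \vdash A_i(x_{\bd i}) \co \mathsf{type}, \qquad \Gamma_{\dn i} \vdash a_i \co A_i(a_{\bd i}).
\]
Here, for a sieve $S$, we write $a_S$ for the list $(a_j)_{j \in S}$ and $A_S$ for the telescope $(x_j \co A_j(x_{\bd j}))_{j \in S}$, and $(\Gamma, x \co A)_S$ is $\Gamma_S, x_S \co A_S$. For sieves $S \subseteq T$ there is a projection $A_T \to A_S$, whose fiber over $x$ is the telescope $A_{T \setminus S}(x)$ of remaining components.

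The clauses are an explicit form of the constructions in \cite{ShInv,KL}. They proceed by recursion on the syntax and then on $i$:
\begin{align*}
\U_i(X_{\bd i}) &\defeq (\Pi x_{\bd i} \co X_{\bd i})\,\U, \\
((\Pi x \co A)B)_i(f_{\bd i}) &\defeq (\Pi x_{\dn i} \co A_{\dn i})\, B_i\big((f_j\, x_{\dn j})_{j<i}\big), \\
\textstyle (\prod_{k:K}A(k))_i(f_{\bd i}) &\defeq (\Pi k \co K)\, A(k)_i\big((f_j\, k)_{j<i}\big), \\
((\Sigma x \co A)B)_i(z_{\bd i}) &\defeq (\Sigma x_i \co A_i(x_{\bd i}))\, B_i(y_{\bd i}), \quad \text{where } x_j = \pi_1 z_j,\ y_j = \pi_2 z_j, \\
\Id_A(a,b)_i(p_{\bd i}) &\defeq \Id\big((p_{\bd i})_!\, a_i,\ b_i\big).
\end{align*}
A small type, regarded as a term, has the component $(\lambda x_{\bd i})A_i(x_{\bd i})$. Abstraction, application, pairing and reflexivity are translated by the same operations on components. The eliminator for $\Sigma$ is translated by splitting the $z_j$, for $j \le i$, in the listed order.

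The last clause is defined together with a principle of \emph{path induction over a sieve} $S$. To construct a section of a family over $a_S$, $b_S$ and $p_S \co \Id_A(a,b)_S$, it suffices to treat the case where $b_S$ is $a_S$ and each $p_j$ is $\refl$, and the result computes judgementally in that case. Path induction over $\bd i$ defines the transport $(p_{\bd i})_! \co A_i(a_{\bd i}) \to A_i(b_{\bd i})$, which is the identity on reflexivities. Path induction over $S$ is obtained by eliminating the $p_j$ in the listed order: once the earlier paths are $\refl$, the type of $p_j$ reduces to $\Id(a_j,b_j)$. The eliminator $\mathsf{J}$ is translated by path induction over $\dn i$.

\begin{lemma}\label{lem:contr}
Suppose that components over $\bd i$ of an element of $\iscontr(A)$ are given. The type of possible $i$-components is a mere proposition, and it is inhabited if and only if every $A_i(x_{\bd i})$ is contractible. The same holds for the assertion that $A$ is an $n$-type. It also holds for $\isequiv(f)$, with the condition that every $f_i(x_{\bd i},-)$ is an equivalence.
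\end{lemma}

\begin{proof}
Write $(a,h)$ for the element. The type in question is
\[
(\Sigma a_i \co A_i(a_{\bd i}))(\Pi y_{\dn i} \co A_{\dn i})\, \Id\big(((hy)_{\bd i})_!\, a_i,\ y_i\big).
\]
An element of it contracts each $A_i(y_{\bd i})$, because $(hy)_{\bd i}$ does not depend on $y_i$. Conversely, it is contractible if all these types are. The claim for $n$-types follows by induction on $n$. Finally, path induction over $\bd i$ identifies the $i$-components of $\hfiber(f,y)$ with the homotopy fibers of the maps $f_i(x_{\bd i},-)$.
\end{proof}

A component of a product is a product of components. Hence Lemma~\ref{lem:contr} supplies, by recursion on $i$, components for the function extensionality axioms. It remains to treat the last three type formers.

\begin{lemma}\label{lem:colim}
Let $F$ be an external sum, a pushout or a truncation. Then $F$, its constructors and its elimination rule have components such that $F_{\dn i}$, with the induced constructors, is the sum, pushout or truncation of the types $A_{\dn i}$, where $A$ ranges over the ingredients of $F$.
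\end{lemma}

\begin{proof}
We use recursion on $i$. Let $Q$ be that sum, pushout or truncation, formed in the background theory. If $i$ is minimal, take $F_i \defeq Q$. Otherwise, the components of the constructors over $\bd i$ form a cocone with vertex $F_{\bd i}$, which is an $n$-type in the case of an $n$-truncation. They induce $\phi \co Q \to F_{\bd i}$, and we put $F_i(z) \defeq \hfiber(\phi,z)$. Then $Q \simeq F_{\dn i}$ over $F_{\bd i}$. We thus have a universal cocone with vertex $F_{\dn i}$ and a path from its projection to the given cocone. The type of possible $i$-components of the constructors is the homotopy fiber of this projection of cocones, so we obtain components that induce a universal cocone. For a truncation, $F_i(z)$ is an $n$-type, and Lemma~\ref{lem:contr} gives the component of the proof that $F$ is one.

For the elimination rule, let $\rho$ be the restriction map and fix components $f_{\bd i}$ of a section of $P$. By Lemma~\ref{lem:contr}, we must show that $\rho_i(f_{\bd i},-)$ is an equivalence. Its domain is the type of sections of the family $Y(z) \defeq P(z)_i((fz)_{\bd i})$ over $F_{\dn i}$. For sums and truncations it is the ordinary restriction map for $Y$, and so an equivalence.

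For pushouts it is that map up to an equivalence of its codomain. Indeed, let $q \co \Id_F(z,z')_{\dn i}$, $y \co Y(z)$ and $y' \co Y(z')$. Path induction on $q$ identifies the type of $i$-components of dependent paths from $y$ to $y'$ lying over $(\apd_f\, q)_{\bd i}$ with the type of ordinary dependent paths from $y$ to $y'$ in $Y$. This identification does not involve $f_i$ and, again by path induction, it sends $(\apd_f\, q)_i$ to $\apd_{f_i}\, q$. We apply it to the path constructor.
\end{proof}

Every clause is a fixed expression in the components of the subexpressions, so the translation commutes with substitution. The $\beta$- and $\eta$-rules for products are translated to iterated instances of themselves, and the translated eliminators for $\Sigma$ and $\Id$ compute on constructors. Thus the translation preserves all judgements. Note that the components at $i$ depend only on the shape $\dn i$. We can therefore restrict an element of $\Gamma_T$ to a sieve, copy it along an isomorphism of shapes, and glue elements along a common sieve.

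\section{Signatures and their algebras}\label{sec:sig}

\subsection*{Signatures}
We restrict the types that occur in a signature, but place no restriction on the terms.

\begin{definition}\label{def:sig}
A \emph{signature} is a context $\Gamma$ of $\LL$ in which each entry is a \emph{sort} or an \emph{operation}, of the respective forms
\[
\textstyle X \co \prod_{\vec k : \vec K}(\Pi u \co \Delta)\,\U, \qquad c \co \prod_{\vec k : \vec K}(\Pi u \co \Delta)\,B.
\]
Here $\vec K$ is an external telescope, $\Delta$ is a telescope of positive types, and $B$ is a target type. The \emph{target types} are generated from the earlier sorts, applied to arbitrary terms, by $\Sigma$-types, external products and identity types $\Id_A(a,b)$ with arbitrary terms $a$, $b$. The \emph{positive types} are generated by these operations together with external sums, truncations and pushouts along arbitrary maps. A signature is \emph{small} if the external types in it are small.
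\end{definition}

A signature of \cite{KK} without equations between sorts has this form once its external arguments are moved to the front, and it uses target types only. An example not of that kind is
\[
X \co \U, \quad Y \co X \to \U, \quad x \co X, \quad y \co Y(x), \quad c \co (\Pi z \co X)(\|Y(z)\|_0 \to X), \quad p \co \Id(c(x,|y|),x).
\]
Signatures are syntactic objects, so each result below gives a derivation in the background theory for each signature. The arguments $\vec k$ are parameters in all our constructions, and we omit them.

\subsection*{Algebras, morphisms and sections}
Let us fix a signature $\Gamma$. A \emph{diagram} of shape $S$ is an element $\gamma \co \Gamma_S$. An \emph{algebra} is a diagram with one cell. A \emph{fibered algebra} over an algebra $C$ is an extension of $C$ from $\{0\}$ to the shape $\{0<1\}$. We write $\Alg$ and $\FibAlg(C)$ for the types of these. Morphisms and sections are instances of one notion, in which each sort is interpreted by the graph of a function.

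\begin{definition}\label{def:sec}
Let $\gamma$ be a diagram of shape $S$, and $v$ a minimal cell with $S \neq \{v\}$. Let $i$ be a new cell with $\bd i = S$. A \emph{section} $\sigma \co \Sec_v(\gamma)$ consists of the following data, for the entries of $\Gamma$ in order. For a sort $X$, it has a function
\[
\sigma_X \co (\Pi u \co \Delta_{\dn i})(\Pi x \co X(u)_v)\, X(u)_{S \setminus \{v\}}(x),
\]
which determines the component $X_i(u)(x,y) \defeq \Id(\sigma_X(u,x),y)$. For an operation $c$, it has a component $c_i$.
\end{definition}

If $S$ is a sieve in the shape of a larger diagram $\gamma$, then $\sigma \co \Sec_v(\gamma|_S)$ extends $\gamma$ by one cell. We write $\gamma+\sigma$ for the result and call the new cell $\sigma$ as well. New cells may be inserted anywhere in the listing that is compatible with the order.

\begin{definition}\label{def:hom}
The type $\Alg(C,D)$ of \emph{morphisms} is $\Sec_0(C,D)$, where $C$ and $D$ are placed at two incomparable cells $0$ and $1$, listed in this order. A morphism $f$ is an \emph{equivalence} if all the functions $f_X(u,-)$ are. For $E \co \FibAlg(C)$, the type $\AlgSec(C,E)$ is $\Sec_0(C,E)$, formed over $\{0<1\}$.
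\end{definition}

\begin{example}\label{ex:W}
Take the signature $X \co \U$, $\mathsf{sup} \co \prod_{a:A}\big((\prod_{b:B(a)}X) \to X\big)$. Its algebras and fibered algebras are those of \cite{AGS}, up to currying. A morphism from $C$ to $D$ is a function $f$ with an element of
\[
(\Pi a, u_0, u_1)\big((\Pi b)\,\Id(f(u_0 b),u_1 b) \to \Id(f(\mathsf{sup}_C(a,u_0)),\mathsf{sup}_D(a,u_1))\big).
\]
By function extensionality, $u_1$ and the homotopy range over a contractible type, so we may replace $u_1$ by $f \circ u_0$. This gives the morphisms of \cite{AGS}, and the same contraction gives their sections. Kaposi and Kov\'acs perform such contractions in the course of their translation. We leave them undone, and our theorems refer to Definition~\ref{def:hom}.
\end{example}

\subsection*{Equivalences of sieves}
Fix a diagram, and let $S \subseteq T$ be sieves in its shape. We write $S \we T$ if, for every sort $X \co (\Pi u \co \Delta)\U$ and every $u \co \Delta_T$, the projection $X(u)_T \to X(u)_S$ is an equivalence. For any section $\sigma$ at $v$ we have $\{v\} \we \dn\sigma$, since the fibers of the projection are singletons. A morphism $f$ is an equivalence if and only if also $\{1\} \we \dn f$.

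\begin{lemma}\label{lem:pres}
Suppose $S \we T$. Let $A$ be a type in an extension of the context $\Gamma$, with arbitrary components over $T$ for the additional variables. The projection $A_T \to A_S$ is an equivalence
\begin{enumerate}[(i)]
\item if $A$ is a target type;
\item if $A$ is a positive type, or a telescope of such, and $S$ and $T$ are principal.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $A$. For a sort applied to terms $a$, use the hypothesis with $u = a_T$. For sums and external products, use the equivalences
\[
\textstyle ((\Sigma x \co A)B)_T \simeq (\Sigma x \co A_T)B(x)_T, \qquad (\prod_{k:K}A(k))_T \simeq (\Pi k \co K)A(k)_T,
\]
which commute with the projections. For identity types, $(\Sigma y \co A_T)\Id_A(a,y)_T$ is contractible, since at each cell the pair $(y_i,p_i)$ ranges over a singleton. The same holds for $S$. The projection between these two types is thus an equivalence lying over the equivalence $A_T \to A_S$, so it is an equivalence on fibers.

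In the remaining cases of (ii), both $A_T$ and $A_S$ are sums, pushouts or truncations, by Lemma~\ref{lem:colim}. The projection commutes with the constructors. It is therefore the map induced by the projections of the ingredients, which are equivalences.
\end{proof}

\begin{lemma}\label{lem:rules}
Let $R$, $S$, $T$ be sieves.
\begin{enumerate}[(i)]
\item If $R \we S$ and $S \subseteq T$, then $R \we T$ if and only if $S \we T$.
\item If $S \cap T \we T$, then $S \we S \cup T$.
\item If $R \subseteq S$, $R \we T$ and $S \we T$, with $S$ and $T$ principal, then $R \we S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the two-out-of-three property, applied for each $u \co \Delta_T$. In (ii) the two projections have the same fibers. In (iii), each $u \co \Delta_S$ extends to $\Delta_T$ by Lemma~\ref{lem:pres}(ii), and two-out-of-three applies again.
\end{proof}

We use parts (i) and (ii) without further reference.

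\section{Extensions of diagrams}\label{sec:ext}

\subsection*{The extension lemmas}
We shall extend diagrams one entry at a time. By the \emph{data} for an entry at a cell we mean its component or, for a sort at a cell that is to be a section, the function $\sigma_X$. In either case this is a function of $u \co \Delta_{\dn i}$, and we call its value the data \emph{at} $u$.

\begin{lemma}\label{lem:point}
Let $\Lambda$ be a sieve in a shape $T$. Suppose that an entry with argument telescope $\Delta$ has components over $\Lambda$, and that the preceding entries have components over $T$. Suppose that $\Delta_T \to \Delta_{\dn i}$ is an equivalence for each $i \in T \setminus \Lambda$. Then evaluation is an equivalence from the type of data for the entry over $T \setminus \Lambda$ to the product, over $u \co \Delta_T$, of the types of data at $u$.
\end{lemma}

\begin{proof}
For each new cell in turn, precompose with $\Delta_T \to \Delta_{\dn i}$. The result is an iterated sum of products over the one type $\Delta_T$. Now apply distributivity.
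\end{proof}

In this situation we may therefore prescribe the data at each $u$, up to a path, and verify its properties there. The first extension lemma presents the limit of a diagram as a single cell over a chosen sieve. Its instances include total algebras, constant fibered algebras and equalizers.

\begin{lemma}\label{lem:A}
Let $\gamma$ be a diagram of shape $\Lambda$, and $S$ a proper sieve. Add cells $t$ and $m$ with $\bd t = S$ and $\bd m = \Lambda \cup \{t\}$. Then $\gamma$ has an extension such that $\Lambda \we \dn m$ and $\dn t \we \dn m$.
\end{lemma}

\begin{proof}
We use induction on the length of the signature, and consider its last entry. For the preceding entries we have $\dn t \we \dn m$, so $\Delta_{\dn m} \to \Delta_{\dn t}$ is an equivalence by Lemma~\ref{lem:pres}(ii). By Lemma~\ref{lem:point} we may fix $u \co \Delta_{\dn m}$.

Suppose that the entry is a sort, and write $X$ for $X(u)$. For $x \co X_S$ and $y, y' \co X_{\Lambda \setminus S}(x)$, put
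\[
X_t(x) \defeq X_{\Lambda \setminus S}(x), \qquad X_m(x,y,y') \defeq \Id(y,y').
\]
These types are small. The projections from $X_{\dn m}$ to $X_\Lambda$ and to $X_{\dn t}$ each forget a singleton, so they are equivalences.

Suppose that the entry is an operation $c$ with target $B$. The type of data at $u$ is the fiber of $B(u)_{\dn m} \to B(u)_\Lambda$ over $(cu)_\Lambda$. This is contractible by Lemma~\ref{lem:pres}(i), as $\Lambda \we \dn m$ for the preceding entries.
\end{proof}

The second lemma says that a diagram that is determined by one of its algebras induces an essentially unique section over any sieve containing that algebra.

\begin{lemma}\label{lem:B}
Let $\gamma$ be a diagram of shape $\Lambda$, and $v$ a minimal cell with $\{v\} \we \Lambda$. For any sieve $S \supsetneq \{v\}$, the type
\[
(\Sigma \sigma \co \Sec_v(\gamma|_S))\, \Sec_v(\gamma+\sigma)
\]
is contractible.
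\end{lemma}

\begin{proof}
Write $(\sigma,\tau)$ for an element, and group its data by the entries of the signature. It suffices to show that, given the data for the preceding entries, the type of data for one entry is contractible. For the preceding entries we have $\{v\} \we \dn\sigma$ and $\{v\} \we \dn\tau$, hence $\dn\sigma \we \dn\tau$. By Lemmas~\ref{lem:pres}(ii) and~\ref{lem:point} we may fix $u \co \Delta_{\dn\tau}$.

For a sort, write $X$ for $X(u)$. By distributivity, the type of data at $u$ is equivalent to
\[
(\Pi x \co X_v)(\Sigma y \co X_{S \setminus \{v\}}(x))(\Sigma z \co X_{\Lambda \setminus \{v\}}(x))\, \Id(y, z|_{S \setminus \{v\}}).
\]
Contracting $y$ with the path leaves $(\Pi x \co X_v)X_{\Lambda \setminus \{v\}}(x)$, which is contractible because $\{v\} \we \Lambda$.

For an operation, the type of data at $u$ is a fiber of $B(u)_{\dn\tau} \to B(u)_\Lambda$. From $\{v\} \we \Lambda$ and $\{v\} \we \dn\tau$ we get $\Lambda \we \dn\tau$, so this fiber is contractible by Lemma~\ref{lem:pres}(i).
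\end{proof}

We shall not need identity morphisms, but only the following substitute.

\begin{lemma}\label{lem:auto}
Every algebra $C$ has an endomorphism that is an equivalence.
\end{lemma}

\begin{proof}
Place $C$ at a cell $0$ and apply Lemma~\ref{lem:A} with $S$ empty, listing $t$ first. We get $\bd m = \{t,0\}$ with $\{0\} \we \dn m$ and $\{t\} \we \dn m$. Glue on a second copy $\dn m' = \{t,1,m'\}$ of this diagram along $t$, and let $\Lambda$ be the union. Then $\{0\} \we \Lambda$ and $\{1\} \we \Lambda$. Lemma~\ref{lem:B}, with $v=0$ and $S = \{0,1\}$, gives $g \co \Alg(C,C)$ and a further section $\tau$. Since $\{0\} \we \dn\tau$, we have $\Lambda \we \dn\tau$ and $\dn g \we \dn\tau$. Hence $\{1\} \we \dn\tau$, and Lemma~\ref{lem:rules}(iii) gives $\{1\} \we \dn g$.
\end{proof}

\subsection*{Composition}
The rest of this section is used only in Section~\ref{sec:weak}. Morphisms $f \co C_0 \to C_1$, $g \co C_1 \to C_2$ and $h \co C_0 \to C_2$ form a diagram on the boundary of a triangle. (We list the faces of a simplex by dimension and then lexicographically.) Let $\Tri(f,g,h)$ be its type of sections at $0$. As $\{0\} \we \dn f \cup \dn g$, Lemma~\ref{lem:B} shows that $(\Sigma h)\Tri(f,g,h)$ is contractible. We define $g \circ f$ to be the first component of its centre. Thus $\Tri(f,g,h)$ is inhabited if and only if $g \circ f \cong h$.

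\begin{lemma}\label{lem:assoc}
For composable morphisms, $h \circ (g \circ f) \cong (h \circ g) \circ f$.
\end{lemma}

\begin{proof}
Arrange the triangles $\tau_{012}$, $\tau_{123}$, $\tau_{013}$ defining $g \circ f$, $h \circ g$ and $(h \circ g) \circ f$ as three faces of a tetrahedron, with union $\Lambda$. We have $\{0\} \we \dn\tau_{012}$. The second face is attached along $\dn g \we \dn\tau_{123}$, and the third along $\dn f \cup \dn(h \circ g) \we \dn\tau_{013}$. Hence $\{0\} \we \Lambda$. Lemma~\ref{lem:B}, applied to the boundary of the fourth face, gives an element of $\Tri(g \circ f, h, (h \circ g) \circ f)$.
\end{proof}

Let $\Xi$ be a telescope of positive types in context $\Gamma$, and write $\Xi(C)$ for its value at an algebra $C$. For a morphism $f \co C \to D$, the projection $\Xi_{\dn f} \to \Xi(C)$ is an equivalence by Lemma~\ref{lem:pres}(ii). So there is a function $\Xi(f) \co \Xi(C) \to \Xi(D)$ with $\Xi_f(x,y) \simeq \Id(\Xi(f)x,y)$, and we identify these two types.

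Similarly, let $\tau \co \Tri(f,g,h)$. Both $\Xi_{\dn\tau}$ and $\Xi_{\dn f \cup \dn g}$ project to $\Xi(C_0)$ by equivalences. So for $\alpha \co \Id(\Xi(f)x,y)$ and $\beta \co \Id(\Xi(g)y,z)$, the type of pairs consisting of $\delta \co \Id(\Xi(h)x,z)$ and an element of $\Xi_\tau(\alpha,\beta,\delta)$ is contractible. Taking $\alpha$ and $\beta$ to be reflexivities, we get a homotopy $H \co \Xi(h) \sim \Xi(g)\,\Xi(f)$. Path induction on $\alpha$ and $\beta$ then gives
\begin{equation}\label{eq:tri}
\Xi_\tau(\alpha,\beta,\delta) \simeq \Id\big(\beta \cdot \Xi(g)(\alpha) \cdot H_x,\ \delta\big).
\end{equation}
For a sort $X \co (\Pi u \co \Delta)\U$, let $\widetilde X$ be the telescope $(u \co \Delta, x \co X(u))$.

\begin{lemma}\label{lem:total}
Suppose that a morphism $f$ is an equivalence on the sorts preceding $X$. Then $\Delta(f)$ is an equivalence, and $f$ is an equivalence on $X$ if and only if $\widetilde X(f)$ is an equivalence.
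\end{lemma}

\begin{proof}
The projection $\Delta_{\dn f} \to \Delta_1$ is an equivalence by Lemma~\ref{lem:pres}(ii). Hence $\widetilde X_{\dn f} \to \widetilde X_1$ is an equivalence if and only if it is one on fibers.
\end{proof}

\section{Homotopy-initial algebras}\label{sec:main}

\subsection*{Inductive algebras}
The definitions of \cite{AGS} now make sense for any signature.

\begin{definition}
An algebra $C$ is \emph{inductive}, respectively \emph{homotopy-initial}, if the type
\[
\isind(C) \defeq (\Pi E \co \FibAlg(C))\,\AlgSec(C,E), \quad \text{resp.} \quad \ishinit(C) \defeq (\Pi D \co \Alg)\,\iscontr(\Alg(C,D)),
\]
is inhabited. It is \emph{weakly initial} if $(\Pi D \co \Alg)\Alg(C,D)$ is inhabited.
\end{definition}

Induction yields sections of diagrams of every shape. A homotopy between two sections is a section of a larger diagram, so uniqueness will follow from existence.

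\begin{proposition}\label{prop:ind}
Let $\gamma$ be a diagram of shape $S \neq \{v\}$ whose algebra at the minimal cell $v$ is inductive. Then $\Sec_v(\gamma)$ is contractible.
\end{proposition}

\begin{proof}
We first construct an element. Apply Lemma~\ref{lem:A} to $\gamma$ and the sieve $\{v\}$. The cell $t$ carries a fibered algebra over $\gamma_v$, which has a section $s$. Adjoin $s$, and let $\Lambda = \dn s \cup \dn m$. We have $\{v\} \we \dn s$ and $\dn s \cap \dn m = \dn t \we \dn m$, so $\{v\} \we \Lambda$. Lemma~\ref{lem:B}, applied to the sieve $S$ of $\Lambda$, gives an element $f \co \Sec_v(\gamma)$.

Next, the shape of $\gamma+f$ is $\dn f$, and $\{v\} \we \dn f$. By Lemma~\ref{lem:B}, the type
\[
(\Sigma g \co \Sec_v(\gamma))\, \Sec_v(\gamma+f+g)
\]
is contractible. The first paragraph, applied to $\gamma+f+g$, gives an element of $\Sec_v(\gamma+f+g)$ for every $g$. Hence $\Sec_v(\gamma)$ is a retract of a contractible type.
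\end{proof}

\subsection*{The characterisation}
We can now compare the three conditions of the introduction.

\begin{theorem}\label{thm:main}
For every signature and every algebra $C$, the following are equivalent:
\begin{enumerate}[(i)]
\item $C$ is inductive;
\item $C$ is homotopy-initial;
\item $C$ is weakly initial and every endomorphism of $C$ is an equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
That (i) implies (ii) is a case of Proposition~\ref{prop:ind}. If (ii) holds, every endomorphism is equal to the equivalence of Lemma~\ref{lem:auto}, and (iii) follows.

Assume (iii), and let $(C,E)$ be a diagram of shape $\{0<1\}$. Lemma~\ref{lem:A}, with $S$ empty, gives a cell $t$ carrying an algebra $E'$ and a cell $m$ with $\{t\} \we \dn m$. Add a new minimal cell $0'$, listed first, carrying a second copy of $C$. By weak initiality there is $f \co \Alg(C,E')$, which we adjoin over $\{0',t\}$. The resulting shape $\Lambda$ is
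\[
0' \xleftarrow{\ \sim\ } f \longrightarrow t \xleftarrow{\ \sim\ } m \longrightarrow 1 \longrightarrow 0,
\]
where arrows point to smaller cells and $\sim$ marks the known instances of $\we$. As $\dn f \cap \dn m = \{t\}$, we have $\{0'\} \we \Lambda$.

Apply Lemma~\ref{lem:B} with $v = 0'$ and $S = \{0',0\}$. This gives an endomorphism $g$ of $C$ and a section $\tau$ at $0'$ with $\bd\tau = \Lambda \cup \{g\}$. Since both are sections at $0'$, we have $\dn g \we \dn\tau$. By assumption $g$ is an equivalence, that is, $\{0\} \we \dn g$. Therefore $\{0\} \we \dn\tau$. We may thus apply Lemma~\ref{lem:B} again, now to the shape $\dn\tau$ with $v=0$ and $S = \{0<1\}$. This gives an element of $\AlgSec(C,E)$.
\end{proof}

\begin{corollary}
The types $\isind(C)$ and $\ishinit(C)$ are equivalent mere propositions.
\end{corollary}

\begin{proof}
If $\isind(C)$ is inhabited, it is a product of contractible types by Proposition~\ref{prop:ind}. So it is a mere proposition, as is $\ishinit(C)$. They are logically equivalent by Theorem~\ref{thm:main}.
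\end{proof}

By Example~\ref{ex:W}, Theorem~\ref{thm:main} contains \cite[Theorem~5.10]{AGS}. In \cite[Proposition~5.8]{AGS}, homotopy-initiality is expressed by a recursion rule, a $\beta$-rule, an $\eta$-rule and a coherence rule. The last of these is not needed.

\begin{corollary}
An algebra $C$ for a polynomial functor is inductive if it satisfies the recursion rule, the $\beta$-rule, and the $\eta$-rule for morphisms from $C$ to itself.
\end{corollary}

\begin{proof}
The first two rules express weak initiality. By the third, the underlying functions of any two endomorphisms are homotopic. One of them is an equivalence, so all of them are.
\end{proof}

\section{Weakly initial algebras}\label{sec:weak}

In this section we assume a small type $\Nat$ of natural numbers with the usual rules. We say that $\U$ is \emph{impredicative} if a product of small types over an arbitrary type is small.

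\subsection*{Limits over graphs}
Consider a graph with a type $V$ of vertices and a type $E$ of edges, where $\epsilon \co E$ goes from $\epsilon^-$ to $\epsilon^+$. Suppose given algebras $C_a$ for $a \co V$ and morphisms $f_\epsilon \co C_{\epsilon^-} \to C_{\epsilon^+}$. A \emph{cone} consists of an algebra $L$, morphisms $p_a \co L \to C_a$, and elements $\tau_\epsilon \co \Tri(p_{\epsilon^-},f_\epsilon,p_{\epsilon^+})$. We also allow the edges, and all data indexed by them, to be omitted.

Let $G$ be the family of cells $a$ and $\epsilon$. Let $W$ consist of these together with the cell $\ell$ of $L$ and the cells $p_a$ and $\tau_\epsilon$. Each cell is a point, an edge or a triangle, so components at it are already defined. For a type $A$ whose variables have components over $W$, we put
\[
A_G \defeq (\Sigma x \co (\Pi a \co V)A_a)(\Pi \epsilon \co E)\,A_\epsilon(x_{\epsilon^-},x_{\epsilon^+}).
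\]
We define $A_W$ by adding a component at $\ell$ and families of components at the $p_a$ and the $\tau_\epsilon$. The relation $G \we W$ is defined as before. Lemma~\ref{lem:pres}(i) holds for it with the same proof, since products distribute over sums, commute with products and preserve contractibility.

For a cone and a positive type or telescope $A$, we claim that
\begin{equation}\label{eq:cone}
\text{the projection } A_W \to A_\ell \text{ is an equivalence.}
\end{equation}
Indeed, $A_{\dn p_a} \to A_\ell$ and $A_{\dn\tau_\epsilon} \to A_\ell$ are equivalences by Lemma~\ref{lem:pres}(ii). So, given $x_\ell$, each pair $(x_a,x_{p_a})$ ranges over a contractible type. Given these, so does each pair $(x_\epsilon,x_{\tau_\epsilon})$, by two-out-of-three in the triangle $\dn\tau_\epsilon$.

\begin{lemma}\label{lem:lim}
If $V$ and $E$ are small, or $\U$ is impredicative, there is a cone with $G \we W$.
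\end{lemma}

\begin{proof}
We use induction on the signature. By \eqref{eq:cone} for the preceding entries and two-out-of-three, $\Delta_W \to \Delta_{\dn i}$ is an equivalence for each new cell $i$. As in Lemma~\ref{lem:point}, we may therefore fix $u \co \Delta_W$. For an operation, the type of data at $u$ is a fiber of $B(u)_W \to B(u)_G$, and so it is contractible.

For a sort, write $X$ for $X(u)$ and put $X_\ell \defeq X_G$, which is small by hypothesis. Let the function at $p_a$ send $y \co X_G$ to $y_a$. Let the function at $\tau_\epsilon$ send $y$ to $(y_{\epsilon^-},y_{\epsilon^+},\refl,\refl,y_\epsilon)$. The projection $X_W \to X_\ell$ is an equivalence by the argument for \eqref{eq:cone}. It has a section sending $y$ to the element with components $y$ at $\ell$, $y$ over $G$, and $\refl$ elsewhere. This section is an equivalence, and its composite with $X_W \to X_G$ is homotopic to the identity. Hence $X_W \to X_G$ is an equivalence.
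\end{proof}

\subsection*{From recursion to induction}
A function $\phi \co Z \to Z$ is \emph{quasi-idempotent} if there is a homotopy $I \co \phi\phi \sim \phi$ with $\phi(I_x) \cong I_{\phi x}$ for all $x$. We use the following theorem of Shulman \cite[Section~5]{ShIdem}, which needs only $\Nat$ and function extensionality. If $\phi$ is quasi-idempotent, then the map
\begin{equation}\label{eq:split}
\pi \co (\Sigma x \co \Nat \to Z)(\Pi n \co \Nat)\,\Id(\phi x_{n+1},x_n) \longrightarrow Z
\end{equation}
that returns $x_0$ splits $\phi$: there is a map $\rho$ with $\rho\pi \sim 1$ and $\pi\rho \sim \phi$.

\begin{theorem}\label{thm:exist}
Suppose that the signature is small or that $\U$ is impredicative. For every weakly initial algebra $P$ there are an inductive algebra $L$ and morphisms $p \co L \to P$ and $s \co P \to L$ such that $s \circ p$ is an equivalence.
\end{theorem}

\begin{proof}
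We use Lemma~\ref{lem:assoc} throughout.

\smallskip
\noindent\emph{Claim 1. There is $e \co \Alg(P,P)$ with $f \circ e \cong e$ for all $f \co \Alg(P,P)$.}

Take the graph with $V = \Nat$, with $P$ at each vertex, and with one edge from $0$ to $1$ for each $f \co \Alg(P,P)$. This type of edges is small if the signature is. Lemma~\ref{lem:lim} gives an algebra $J$ and morphisms $p_0,p_1 \co J \to P$ with $f \circ p_0 \cong p_1$ for all $f$. Choose $r \co P \to J$ and put $d \defeq p_0 \circ r$. Then $f \circ d \cong p_1 \circ r \cong d \circ d$ for all $f$. So $e \defeq d \circ d$ satisfies $f \circ e \cong (f \circ d) \circ d \cong e$.

\smallskip
\noindent\emph{Claim 2. For each positive telescope $\Xi$, the function $\phi \defeq \Xi(e)$ is quasi-idempotent.}

By Claim 1 there is $\tau \co \Tri(e,e,e)$, which induces $H \co \phi \sim \phi\phi$. Let $S$ be the boundary of a tetrahedron with vertices $0,1,2,3$. Consider the diagram of shape $S$ with $P$ at each vertex, $e$ at each edge and $\tau$ at each face. We compute $\Xi_{S \setminus \{0\}}(x)$. Contracting singletons, we may take the edges $01$, $12$, $23$ to be reflexivities. By \eqref{eq:tri}, the faces $012$ and $123$ then force the edges $02$ and $13$ to be $H_x$ and $H_{\phi x}$. The faces $013$ and $023$ identify the edge $03$ with $H_{\phi x} \cdot H_x$ and with $\phi(H_x) \cdot H_x$. Hence
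\begin{equation}\label{eq:tet}
\Xi_{S \setminus \{0\}}(x) \simeq \Id(\phi(H_x),H_{\phi x}).
\end{equation}

Apply Lemma~\ref{lem:A} to this diagram and the empty sieve, obtaining an algebra $Q$ at a cell $t$, listed first. Lemma~\ref{lem:B}, with $v=t$ and the sieve $\{t,0\}$, gives $q \co \Alg(Q,P)$ and a section $\omega$ at $t$ lying above $S$ and $q$. By Lemma~\ref{lem:pres}(ii), each $y \co \Xi(Q)$ extends to an element of $\Xi_{\dn\omega}$. Restricting it to $S$ and to $\dn q$, we see that $\Xi_{S \setminus \{0\}}(\Xi(q)y)$ is inhabited. Now choose $r' \co P \to Q$. Claim 1 gives $q \circ r' \circ e \cong e$, so $\phi$ factors through $\Xi(q)$ up to homotopy. Thus \eqref{eq:tet} is inhabited at $\phi x$ for every $x$. Putting $I_x \defeq H_x^{-1}$, we obtain $\phi(I_{\phi x}) \cong I_{\phi\phi x}$.

Finally, define $I'_x \defeq I_x \cdot I_{\phi x} \cdot \phi(I_x)^{-1}$. By the path just obtained, $I'_{\phi x} \cong I_{\phi x}$ and
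\[
\phi(I'_x) \cong \phi(I_x) \cdot I_{\phi\phi x} \cdot \phi\phi(I_x)^{-1} \cong I_{\phi x},
\]
where the last step is the naturality of $I$ along $I_x$. So $I'$ proves the claim.

\smallskip
Now apply Lemma~\ref{lem:lim} to the tower $\cdots \xrightarrow{e} P \xrightarrow{e} P$. We obtain an algebra $L$ with $p \defeq p_0 \co L \to P$, so $L$ is weakly initial. Choose $r'' \co P \to L$ and put $s \defeq r'' \circ e$. By Claim 1,
\begin{equation}\label{eq:pgs}
p \circ s \cong e, \qquad p \circ g \circ s \cong e \quad \text{for all } g \co \Alg(L,L).
\end{equation}
For a positive telescope $\Xi$, the type $\Xi_G$ is equivalent to the domain of \eqref{eq:split} for $\phi = \Xi(e)$. By Claim 2 we have the maps $\pi$ and $\rho$. By \eqref{eq:cone} we also have a map
\[
\kappa_\Xi \co \Xi(L) \simeq \Xi_W \to \Xi_G
\]
with $\pi\kappa_\Xi \sim \Xi(p)$, and hence $\kappa_\Xi \sim \rho\,\Xi(p)$. Put $\lambda_\Xi \defeq \Xi(s)\,\pi$. Since $\rho\phi\pi \sim 1$, we get from \eqref{eq:pgs}
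\begin{equation}\label{eq:kl}
\kappa_\Xi\lambda_\Xi \sim 1, \qquad \kappa_\Xi\,\Xi(g)\,\lambda_\Xi \sim 1, \qquad \lambda_\Xi\kappa_\Xi \sim \Xi(s \circ p).
\end{equation}
In particular, $\kappa_\Xi$ is an equivalence if and only if $\Xi(s \circ p)$ is.

\smallskip
\noindent\emph{Claim 3. The morphism $s \circ p$ is an equivalence, and so is $\kappa_{\widetilde X}$ for each sort $X$.}

Suppose that $s \circ p$ is an equivalence on the sorts preceding $X \co (\Pi u \co \Delta)\U$. By Lemma~\ref{lem:total}, $\Delta(s \circ p)$ is an equivalence. Hence so are $\kappa_\Delta$ and $\Delta_W \to \Delta_G$. As $G \we W$, it follows that $\widetilde X_W \to \widetilde X_G$ is an equivalence. Hence so are $\kappa_{\widetilde X}$ and $\widetilde X(s \circ p)$. By Lemma~\ref{lem:total}, $s \circ p$ is an equivalence on $X$, and the claim follows by induction.

\smallskip
Let $g$ be any endomorphism of $L$. By Claim 3 and \eqref{eq:kl}, each $\widetilde X(g)$ is an equivalence. So $g$ is an equivalence, by Lemma~\ref{lem:total} and induction on the sorts. Thus $L$ satisfies condition (iii) of Theorem~\ref{thm:main}.
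\end{proof}

\begin{corollary}
If $\U$ is impredicative, then every signature has an inductive algebra.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:lim}, with $V = \Alg$ and no edges, gives a weakly initial algebra. Apply Theorem~\ref{thm:exist}.
\end{proof}

As everywhere in this paper, the resulting elimination rule is into small types and its computation rules are propositional. No truncation condition is imposed on these small types.

\section{Scope of the characterisation}\label{sec:scope}

\subsection*{Necessity of the hypotheses}
Theorem~\ref{thm:main} assumes function extensionality, and it restricts the arguments and the values of operations. None of these hypotheses can simply be removed. In (ii) and (iii) below we assume finite types $0$, $1$, $2$.

\begin{proposition}\leavevmode
\begin{enumerate}[(i)]
\item Over $\HH$ without function extensionality, the assertion that inductive algebras are homotopy-initial implies that homotopic functions between small types are equal.
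\item The theorem fails if arguments of operations may be function types between sorts.
\item The theorem fails if operations may take values in arbitrary positive types.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), take $X \co \U$, $c \co \prod_{k:K}X$. The algebra $(K,1_K)$ is inductive, since the operation of a fibered algebra is itself a section. Its type of morphisms to $(Y,g)$ is $(\Sigma f \co K \to Y)(f \sim g)$. If this is contractible, then every $f$ homotopic to $g$ is equal to $g$.

For (ii), take $X, Y \co \U$, $c \co (X \to Y) \to Y$. The algebra with $X=0$ and $Y=1$ is inductive, since a fibered algebra over it amounts to a pointed type. Consider the algebra with $X=1$, $Y=2$ and $c$ given by evaluation. A morphism to it would give an element of $2$ equal to $c(h)$ for every $h \co 1 \to 2$, which is impossible.

For (iii), take $X \co \U$, $c \co \coprod_{k:2}X$. There are two algebras with $X=1$, one for each $k$. Both are inductive, for the same reason as in (ii), but morphisms preserve $k$.
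\end{proof}

\subsection*{Equations between sorts}
Kaposi and Kov\'acs also allow entries $p \co (\Pi u \co \Delta)\Id_\U(A,B)$, where $A$ and $B$ are small target types, and they remark that under univalence these can be replaced by equivalences \cite[Section~2.1]{KK}. Let us treat such entries as operations in Definition~\ref{def:sec}.

\begin{proposition}
For signatures with equations between sorts, Theorem~\ref{thm:main} holds under the univalence axiom, but it is not provable in $\HH$.
\end{proposition}

\begin{proof}
Assume univalence. We may add it to $\LL$, in the form that $(\Sigma Y \co \U)(X \simeq Y)$ is contractible (cf.\ \cite{ShInv}). Indeed, components of an element over $\bd i$ give an equivalence $X_{\bd i} \simeq Y_{\bd i}$. By Lemma~\ref{lem:contr}, the type of $i$-components is then equivalent to $(\Pi x \co X_{\bd i})(\Sigma Z \co \U)(X_i(x) \simeq Z)$. This is contractible, so the same lemma gives the components of the axiom.

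Now replace each equation by five operations: a map from $A$ to $B$, a left inverse, a right inverse, and the two homotopies. In the later entries, substitute for $p$ the path obtained from these by univalence. The result is a signature in the sense of Definition~\ref{def:sig}, because terms are unrestricted. The substitution fixes the sorts and is an equivalence on each entry. By Lemma~\ref{lem:contr} so are its components. It therefore induces equivalences on algebras, fibered algebras, morphisms and sections, leaving the functions on sorts unchanged, and the theorem transfers.

For the second claim, use the set-theoretic model of $\HH$, in which identity types express equality. We may interpret each $\Pi$-type by any set with a chosen bijection to the set of dependent functions. Let $K = \{0,1\}$ and $K' = \{2,3\}$. Interpret the product of a family $B$ over $K'$ as the usual product of the family $B(k+2)$ over $K$. Use the evident bijection, unless $B(2)$ and $B(3)$ have two and three elements respectively. In that case, compose it with a permutation $\theta$ without fixed points. Consider the signature
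\[
\textstyle X \co \U, \quad a, b \co X, \quad p \co \Id_\U\big(\prod_{k:K}X,\ \prod_{k:K'}X\big).
\]
Constant families are not exceptional, so algebras and morphisms are just bipointed sets and their maps. Hence the two-element algebra $\{a,b\}$ is homotopy-initial. Choose sets $E(a)$ and $E(b)$ with two and three elements, and points $e_a$, $e_b$ in them. This is a fibered algebra, since the two products that $p$ compares are the same set. A section $s$ would satisfy $sa = e_a$ and $sb = e_b$. Its component at $p$ would imply that, for $w \in E(a) \times E(b)$, we have $(sa,sb) = w$ if and only if $(sa,sb) = \theta w$. This fails for $w = (e_a,e_b)$, so the algebra is not inductive.
\end{proof}

\end{document}
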